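# Complete metrics and complete connections on Lie groupoids with noncompact orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo proved that a submersion is locally trivial if and only if it has a complete connection, if and only if it has a complete fibered metric. We extend both equivalences to all proper Lie groupoids. First, a proper Lie groupoid is invariantly linearizable if and only if it has a complete 2-metric. This proves a conjecture of del Hoyo and de Melo. Second, a family of Lie groupoids whose orbits are separated by smooth invariant functions is locally trivial if and only if it has a complete multiplicative connection. Lau and Mărcuț proved this for source-proper groupoids.

## 1. Introduction

All manifolds, including arrow spaces, are Hausdorff, second countable and without boundary.

### 1.1. Definitions

Let $G\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$. It is *proper* if $(t,s):G\to M\times M$ is proper. It is *source-proper* if $s$ is proper, which forces all orbits to be compact. A subset of $M$ is *saturated* if it is a union of orbits.

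For a saturated embedded submanifold $S$, the restriction $G_S$ acts linearly on the normal bundle $\nu S$. We call $G$ *invariantly linearizable around $S$* if
$$(G_S\ltimes\nu S)|_U\cong G|_V$$
for some saturated open neighborhoods $U\subset\nu S$ and $V\subset M$ of $S$, by an isomorphism that is the identity on $G_S$.

Let $G^{(n)}$ be the manifold of families of arrows $g=(g_{ij})_{0\le i,j\le n}$ with $g_{ij}g_{jl}=g_{il}$. The objects $x_i=t(g_{ij})$ are the *vertices* of $g$. Thus $G^{(0)}=M$, $G^{(1)}=G$, and $G^{(2)}$ is the space of composable pairs. Each injection $\theta:\{0,\dots,m\}\to\{0,\dots,n\}$ induces a submersion $p_\theta:G^{(n)}\to G^{(m)}$. We use the compatible metrics of del Hoyo and Fernandes [dHF].

- A *0-metric* is a Riemannian metric on $M$ for which arrows act isometrically on the normal spaces to the orbits.
- A *2-metric* is an $S_3$-invariant metric on $G^{(2)}$ for which multiplication is a Riemannian submersion onto some metric on $G$. It induces a 0-metric.
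- A *simplicial metric* is a sequence of metrics $\eta_n$ on $G^{(n)}$ for which every $p_\theta$ is a Riemannian submersion. In particular, $\eta_2$ is then a 2-metric inducing $\eta_0$.

A *family of Lie groupoids* over $N$ is a Lie groupoid $G\rightrightarrows M$ with a surjective submersion $\pi:M\to N$ that is constant on orbits. We also write $\pi$ for $\pi\circ s$. The family is *locally trivial* if, over small open sets $U\subset N$, it is isomorphic to $U\times F$ for a Lie groupoid $F$.

A *multiplicative connection* is an Ehresmann connection on $G\to N$ whose horizontal bundle is a subgroupoid of $TG\rightrightarrows TM$. It is *complete* if all horizontal lifts of smooth paths $[0,1]\to N$ exist on $[0,1]$.

### 1.2. Previous results

Del Hoyo [dH] proved that the following are equivalent for a surjective submersion: (i) local triviality; (ii) existence of a complete connection; (iii) existence of a complete fibered metric. The strongest extensions I know are these.

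**Metrics.** For proper groupoids, del Hoyo and de Melo [dHdM] proved
$$\text{2-metric with }\eta_0\text{ complete}\ \Rightarrow\ \text{invariantly linearizable around orbits}\ \Rightarrow\ \text{complete 0-metric}.$$
They conjectured the converse of the first implication, and proved it for regular groupoids and for source-proper groupoids. The problem of characterizing invariant linearizability goes back to Crainic and Struchiner [CS].

**Connections.** Lau and Mărcuț [LM] proved that a family with $G$ source-proper is locally trivial if and only if it has a complete multiplicative connection.

### 1.3. New results

**Theorem A.** *For a proper Lie groupoid $G\rightrightarrows M$, the following are equivalent.*

1. *$G$ is invariantly linearizable around every orbit.*
2. *$G$ is invariantly linearizable around every closed saturated embedded submanifold.*
3. *$G$ has a complete 0-metric.*
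4. *$G$ has a 2-metric whose induced 0-metric is complete.*
5. *$G$ has a simplicial metric with every $\eta_n$ complete.*

*Moreover, given a complete 0-metric, the metric in (5) can be chosen to induce the same inner products on the normal spaces to the orbits.*

The implication (1)⇒(4) is the conjecture of [dHdM]. The implication (3)⇒(1) is the converse of their second implication.

For the next theorem, consider the following condition on a Lie groupoid:

**(S)** Any two distinct orbits are separated by a smooth invariant function.

Every proper groupoid satisfies (S), as recalled in §2. So do many nonproper ones, including all transitive groupoids and all bundles of Lie groups.

**Theorem B.** *A family of Lie groupoids whose fibers satisfy (S) is locally trivial if and only if it has a complete multiplicative connection. In particular, this holds for every family of proper Lie groupoids.*

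Del Hoyo's (i)⇔(ii) is Theorem B for unit groupoids. His (i)⇔(iii) is (1)⇔(3) for the groupoid $E\times_BE\rightrightarrows E$ of a submersion $E\to B$. I do not know whether (S) can be dropped from Theorem B.

### 1.4. Method

Del Hoyo patches local solutions so that they are unchanged on a sequence of disjoint compact walls. To preserve multiplicativity, one patches with invariant functions, and these cannot detect escape along a noncompact orbit. We therefore add a second operation, a correction in the orbit directions. It controls the derivative of a function $f$ everywhere except at the critical points of $f$ along the orbits. The task becomes to find functions that behave well at those points.

For Theorem A, the linear model supplies such functions. In Theorem B the fibers need not be invariantly linearizable. There we build the functions from automorphisms of $G$, separately on each piece of a partition of the orbit space.

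## 2. Walls and corrections

Let $A=\ker ds|_M$ be the Lie algebroid, with anchor $\rho=dt|_A$. The image of $\rho_x$ is the tangent space to the orbit $O_x$. For $a\in A_{t(k)}$, let $a\cdot k\in T_kG$ denote its right translate. We write compositions of linear maps by juxtaposition. Thus $\xi\rho=0$ means that the covector $\xi$ annihilates the orbit.

The quotient map $q:M\to X=M/G$ is open. Let $\mathcal I$ be the algebra of smooth invariant functions on $M$, also viewed as functions on $X$.

A proper groupoid has a *normalized Haar system* [Cr, §2.1]. This is a smooth family of nonnegative densities $\mu^x$ on the fibers $t^{-1}(x)$, of total mass one, preserved by left translations, and such that $t$ is proper on its support. The average $x\mapsto\int u(s(k))\,d\mu^x(k)$ of a smooth function $u$ belongs to $\mathcal I$. Orbits of a proper groupoid are closed, so we may average a function equal to $0$ on one orbit and $1$ on another. This proves (S).

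**Lemma 1.** *Assume (S). Then $X$ is Hausdorff, locally compact and second countable. Every open cover of $X$ has a subordinate partition of unity in $\mathcal I$, and some $b\in\mathcal I$ is a proper map $X\to[0,\infty)$.*

*Proof.* The first assertion follows from (S) and the openness of $q$.

Let $C$ be a compact neighborhood of $x\in X$. By (S) and compactness of $\partial C$, some finite sum of squares $v\in\mathcal I$ has $v(x)=0$ and $v>1$ on $\partial C$. Take a smooth $\chi\ge0$ with $\chi(0)=1$ and $\chi=0$ on $[1/2,\infty)$. Then $\chi\circ v$ on $C$, extended by zero, is a bump function in $\mathcal I$.

The usual construction now gives partitions of unity. Put $b=\sum_n n\chi_n$ for a locally finite partition of unity $(\chi_n)$ with compact supports in $X$. ∎

The next lemma is an abstract form of del Hoyo's construction of tubes.

**Lemma 2 (walls).** *Let $Y$ be locally compact, Hausdorff and second countable. Let $(Z_j)$ be a countable family of closed subsets, with proper continuous functions $f_j:Z_j\to[0,\infty)$. There are indices $j(m)$ and numbers $r_m$, for $m\in\mathbb N$, such that:*

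- *every index occurs infinitely often, and $r_{m+1}>r_m+1$;*
- *the compact sets $T_m=f_{j(m)}^{-1}[r_m,r_m+1]$ are pairwise disjoint and form a locally finite family.*

*Proof.* Choose any sequence $j(m)$ in which every index occurs infinitely often. Choose increasing compact sets $Y_m$ whose interiors cover $Y$. Inductively take $r_m>r_{m-1}+1$ larger than all values of $f_{j(m)}$ on the compact set $Z_{j(m)}\cap(Y_m\cup T_1\cup\dots\cup T_{m-1})$. ∎

The family $(Z_j)$ need not be locally finite. This matters in the next lemma.

A *height function* on a saturated open set $W\subset M$ is a smooth $f:W\to[0,\infty)$ that is proper on $q^{-1}(C)$ for every compact $C\subset q(W)$.

**Lemma 3 (barrier).** *Assume (S). Let $X$ be partitioned into finitely many locally closed sets $X_p$, and put $M_p=q^{-1}(X_p)$. For each $x\in M$, let $f_x$ be a height function on a saturated open neighborhood $W_x$ of $x$. Then there are a closed set $T\subset M$ and a continuous section $\xi$ of $T^*M|_T$ with the following properties.*

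*(a) If $y\in T\cap M_p$, then $\xi_y=d_yf_x$ for some $x\in M_p$ with $y\in W_x$.*

*(b) Let $c:[0,1)\to M$ be a smooth curve in $M_p$ such that $q(c(\tau))$ converges to a point of $X_p$ as $\tau\to1$. Suppose that $|\xi(\dot c(\tau))|\le\beta(\tau)$ whenever $c(\tau)\in T$, where $\beta\geq 0$ is integrable. Then $c$ has relatively compact image in $M$.*

*Proof.* Each $X_p$ is locally compact and second countable. For $x\in M_p$, choose a compact neighborhood $C_x\subset q(W_x)$ of $q(x)$ in $X_p$. Select countably many points $x_j$ so that the relative interiors of the $C_{x_j}$ cover every $X_p$.

Apply Lemma 2 in $M$ to $Z_j=q^{-1}(C_{x_j})$ and the restrictions of $f_j=f_{x_j}$. Put $T=\bigcup T_m$, and let $\xi=df_{j(m)}$ on $T_m$. Then $T$ is closed, $\xi$ is continuous, and (a) holds.

A curve as in (b) eventually stays in one $Z_j$. Suppose $f_j\circ c$ is unbounded there. For each large $m$ with $j(m)=j$, there is then a time interval on which $c$ lies in $T_m$ and $f_j\circ c$ goes from $r_m$ to $r_m+1$. These intervals are disjoint, and the integral of $\beta$ over each is at least $1$. This is impossible. So $f_j\circ c$ is bounded, and properness of $f_j|_{Z_j}$ gives (b). ∎

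**Lemma 4 (correction).** *Let $E\to M$ be a Euclidean vector bundle and $h:E\to TM$ a bundle map. Let $\xi$ be a continuous section of $T^*M$ over a closed set $T$. Suppose $|\xi h|<1$ at every point of $T$ where $\xi\rho=0$. Then there is a smooth bundle map $\alpha:E\to A$ with*
$$|\xi(h+\rho\alpha)|<1\quad\text{on }T.$$

*Proof.* Fix $y\in T$. If $\xi_y\rho=0$, put $\alpha_y=0$. Otherwise choose $a\in A_y$ with $\xi_y\rho(a)=1$, and put $\alpha_y(e)=-\xi_y(he)\,a$. In both cases the inequality holds at $y$. For any smooth local extension of $\alpha_y$, it holds at nearby points of $T$.

The inequality is a convex condition on $\alpha$. So we can patch these extensions, together with $0$ on $M\setminus T$, by an ordinary partition of unity. ∎

## 3. Proof of Theorem A

Throughout this section $G$ is proper. The implications (5)⇒(4)⇒(3) are immediate. So is (2)⇒(1), since orbits are closed and embedded. We prove (3)⇒(5), (1)⇒(5) and (5)⇒(2).

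A Riemannian metric is complete if and only if every smooth curve $c:[0,1)\to M$ of finite length has relatively compact image.

For a simplicial metric, completeness of $\eta_0$ implies completeness of every $\eta_n$. Indeed, the vertex maps $G^{(n)}\to M$ do not increase length, and together they form a proper map to $M^{n+1}$. So in (5) we need only control $\eta_0$.

### 3.1. A formula for simplicial metrics

We use an explicit version of the gauge trick of [dHF]. Fix a normalized Haar system $\mu$, and choose:

- a Riemannian metric $\zeta$ on $M$;
- a Euclidean metric on $A$;
- a smooth splitting $\sigma_k:T_{s(k)}M\to T_kG$ of $ds$.

Let $P_n$ be the manifold of tuples $\mathbf k=(k_0,\dots,k_n)$ of arrows with a common source $z$. Each tangent vector at $\mathbf k$ is uniquely of the form
$$(\sigma_{k_i}v+a_i\cdot k_i)_{i},\qquad v\in T_zM,\quad a_i\in A_{t(k_i)}.$$
Give it the squared norm $|v|_\zeta^2+\sum_i|a_i|^2$. For an injection $\theta$, the map $\tilde p_\theta:P_n\to P_m$, $\mathbf k\mapsto(k_{\theta(i)})_i$, is a Riemannian submersion, because its differential only forgets and permutes orthogonal summands.

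The map
$$\kappa:P_n\to G^{(n)},\qquad \kappa(\mathbf k)=(k_ik_j^{-1})_{ij},$$
is a surjective submersion, and $\kappa\tilde p_\theta=p_\theta\kappa$. If $g$ has vertices $x_i$, then $\mathbf k\mapsto k_i$ identifies $\kappa^{-1}(g)$ with $t^{-1}(x_i)$. This turns $\mu^{x_i}$ into a probability measure $\mu^g$ on $\kappa^{-1}(g)$. Since $k_i=g_{ij}k_j$, left invariance shows that $\mu^g$ does not depend on $i$. Consequently $\tilde p_\theta$ carries $\mu^g$ to $\mu^{p_\theta g}$.

Define $\eta_n$ through its norm on covectors:
$$|\omega|^2_{\eta_n}=\int_{\kappa^{-1}(g)}|\omega\circ d_{\mathbf k}\kappa|^2\,d\mu^g(\mathbf k),\qquad\omega\in T_g^*G^{(n)}.$$
This is smooth by the support condition on $\mu$, and positive definite because $\kappa$ is a submersion. The properties of $\tilde p_\theta$ give $|p_\theta^*\omega|_{\eta_n}=|\omega|_{\eta_m}$ for covectors $\omega$ on $G^{(m)}$. This says exactly that $p_\theta$ is a Riemannian submersion. So $(\eta_n)$ is a simplicial metric.

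For $n=0$ we have $P_0=G$ and $\kappa=t$. With $\lambda_k=dt\circ\sigma_k$, the formula reads
$$|\omega|_{\eta_0}^2=|\omega\rho|^2+B(\omega),\qquad B(\omega)=\int_{t^{-1}(x)}|\omega\lambda_k|_\zeta^2\,d\mu^x(k),\qquad \omega\in T_x^*M.\tag{3.1}$$

The following two facts hold for every choice of $\sigma$ and of the metric on $A$.

**(F1)** For $u\in\mathcal I$, the function $|du|^2_{\eta_0}$ is the average of $|du|_\zeta^2$. In particular it is invariant. Indeed, $du\,\rho=0$, and $u\circ t=u\circ s$ gives $d_{t(k)}u\,\lambda_k=d_{s(k)}u$.

**(F2)** If $\zeta$ is a 0-metric and $\omega\rho=0$, then $|\omega|_{\eta_0}=|\omega|_\zeta$. Indeed, on such covectors $\omega\mapsto\omega\lambda_k$ is the transpose of the action of $k$ on normal spaces, which is an isometry.

**Proposition 5.** *Let $\eta_0$ be given by (3.1). Let $\xi$ be a continuous section of $T^*M$ over a closed set $T$, with $|\xi|_{\eta_0}<1$ wherever $\xi\rho=0$. Keeping $\zeta$ fixed, one can change $\sigma$ and the metric on $A$ so that the resulting simplicial metric $(\eta_n')$ satisfies $|\xi|^2_{\eta'_0}\le2$ on $T$.*

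*Proof.* Apply Lemma 4 with $E=(TM,\eta_0)$ and $h=\mathrm{id}$. We get $\alpha:TM\to A$ with $|\xi(1+\rho\alpha)|_{\eta_0}<1$ on $T$. Set
$$\sigma_k'v=\sigma_kv+\alpha(\lambda_kv)\cdot k.$$
This is again a splitting of $ds$, and $\lambda_k'=(1+\rho\alpha)\lambda_k$. The factor $1+\rho\alpha$ depends only on $t(k)$. Hence the new integral term in (3.1) satisfies
$$B'(\xi)=B\big(\xi(1+\rho\alpha)\big)\le|\xi(1+\rho\alpha)|^2_{\eta_0}<1\quad\text{on }T.$$
Finally, multiply the metric on $A$ by a smooth positive function so large that the dual norm of $\xi\rho$ is at most $1$ on $T$. This does not affect $B'$. ∎

### 3.2. Proof of (3)⇒(5) and of the last assertion

Let $\zeta$ be the given complete 0-metric. There is a smooth proper $f:M\to[0,\infty)$ with $|df|_\zeta<1$. To obtain it, smooth half the distance from a point on each component [GW], and add suitable constants on the different components.

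By (F2), Proposition 5 applies with $T=M$ and $\xi=df$. The proper function $f$ then has bounded differential for $\eta_0'$, so $\eta'_0$ is complete. By (F2) again, $\eta'_0$ and $\zeta$ induce the same inner products on the normal spaces. ∎

### 3.3. Proof of (1)⇒(5)

Let $O$ be an orbit. Identify a saturated neighborhood $V$ of $O$ with a saturated open set of the linear model. Let $r:V\to O$ be the bundle projection. Choose a smooth proper $f_O:O\to[0,\infty)$, and put $f=f_O\circ r$.

We check that $f$ is a height function. A compact set $C\subset q(V)$ lies in $q(K)$ for some compact $K\subset V$. Every point of $q^{-1}(C)$ with $f\le R$ has the form $g\cdot v$, where
$$v\in K,\qquad s(g)=r(v),\qquad f_O(t(g))\le R.$$
These pairs $(g,v)$ form a compact set, since $G$ is proper.

Since $r(g\cdot v)=t(g)$, the restriction of $r$ to each orbit in $V$ is a submersion onto $O$. Therefore
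$$d_yf\,\rho=0\ \Longrightarrow\ d_{r(y)}f_O=0\ \Longrightarrow\ d_yf=0.$$

Apply Lemma 3 to these height functions, with the partition of $X$ into a single piece. We obtain $(T,\xi)$ such that $\xi=0$ wherever $\xi\rho=0$.

Take $b$ from Lemma 1. Choose $\zeta$ with $|db|_\zeta\le1$, for instance by adding $db\otimes db$ to any metric. Proposition 5 and (F1) give a simplicial metric with
$$|db|_{\eta_0'}\le1\ \text{ on }M,\qquad |\xi|_{\eta_0'}\le\sqrt2\ \text{ on }T.$$

Let $c:[0,1)\to M$ have finite $\eta'_0$-length. Then $b\circ c$ is bounded, so $q\circ c$ stays in a compact set. For each $u\in\mathcal I$, the function $|du|_{\eta_0'}$ is continuous and invariant by (F1), hence bounded along $c$. Thus $u\circ c$ converges. By (S), $q\circ c$ has only one cluster point, so it converges.

Lemma 3(b), with $\beta=\sqrt2\,|\dot c|$, shows that $c$ has relatively compact image. Hence $\eta_0'$ is complete. ∎

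### 3.4. Proof of (5)⇒(2)

We use the exponential map, as in [dHF] and [dHdM]. Let $S$ be a closed saturated embedded submanifold. Let $\nu_n$ be the orthogonal normal bundle of $G_S^{(n)}$ in $G^{(n)}$.

Since $G_S^{(n)}=p_\theta^{-1}(G_S^{(m)})$, the bundle $\nu_n$ is horizontal for $p_\theta$, and $dp_\theta$ maps its fibers isometrically onto those of $\nu_m$. These maps identify $\nu_1\rightrightarrows\nu_0$ with the linear model, and $\nu_2$ with its space of composable pairs. Riemannian submersions map horizontal geodesics to geodesics. So the exponential maps, defined everywhere by completeness, form a groupoid morphism
$$\exp:(\nu_1\rightrightarrows\nu_0)\to(G\rightrightarrows M).$$

Let $v\in\nu_0$ lie over $x\in S$. The source fiber of $\nu_1$ over $v$ consists of the $s$-horizontal lifts of $v$, one at each point of $s^{-1}(x)$. On this fiber, $\exp$ is parallel transport for the connection $(\ker ds)^\perp$ along $\tau\mapsto\exp(\tau v)$. Horizontal lifts of geodesics are geodesics, so this transport exists in both directions. Thus:

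$(*)$ *The map $\exp$ takes the source fiber over $v$ diffeomorphically onto $s^{-1}(\exp v)$.*

Since $S$ is closed and $\eta_0$ is complete,
$$\operatorname{dist}(y,S)=\inf\{|v|:v\in\nu_0,\ \exp v=y\},$$
with $\inf\emptyset=\infty$. The norm on $\nu_0$ is invariant, so $(*)$ shows that this distance is constant on orbits. Hence the set
$$\{v\in\nu_0:\operatorname{dist}(\exp 2v,S)=2|v|\}$$
is saturated, and so is its interior $U$. By the tubular neighborhood theorem, $U$ contains the zero section.

We use a standard fact. If a normal geodesic minimizes the distance from $S$ beyond one of its points, then that point is not focal, and the geodesic is the unique minimizer reaching it. It follows that $\exp|_U$ is a diffeomorphism onto an open set $V$.

By $(*)$, $V$ is saturated. The map $\exp:\nu_1|_U\to G|_V$ covers a diffeomorphism and is a diffeomorphism on each source fiber. So it is an isomorphism of Lie groupoids. This completes the proof of Theorem A. ∎

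## 4. Proof of Theorem B

We describe a multiplicative connection by its horizontal lift $H:\pi^*TN\to TG$. Multiplicativity means that, for each $w\in T_zN$, the map $g\mapsto H_g(w)$ is a groupoid morphism from the fiber over $z$ to $TG$. The maps on objects form the *base connection* $h:\pi^*TN\to TM$. Sources, targets, units, inverses and products of horizontal curves are horizontal.

If $H$ is complete, parallel transport therefore acts by groupoid isomorphisms. Transport along the rays of a coordinate ball then trivializes the family over that ball. It remains to prove the converse.

We will use two operations on multiplicative connections.

First, they can be patched with an invariant partition of unity, since the structure maps of $TG$ are fiberwise linear.

Second, a section $a$ of $A$ determines the *inner* multiplicative vector field
$$\delta a(g)=a(t(g))\cdot g+d\iota\big(a(s(g))\cdot g^{-1}\big),$$
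where $\iota$ is inversion. It covers $\rho(a)$ and is tangent to the fibers of $\pi$. If $a$ has compact support, it integrates to a one-parameter group of bisections, and $\delta a$ generates conjugation by them (see [Mac, §3.6]). For any bundle map $\alpha:\pi^*TN\to A$, the formula $w\mapsto H(w)+\delta(\alpha w)$ therefore defines a multiplicative connection $H+\delta\alpha$. Its base is $h+\rho\alpha$.

### 4.1. The directions in which automorphisms move

Let $D_x\subset T_xM$ be the span of the velocities at $x$ of all smooth one-parameter groups of automorphisms of $G$. These automorphisms are not required to preserve $\pi$. Inner vector fields show that $T_xO_x\subset D_x$. Put
$$\ell(x)=\dim D_x-\dim O_x.$$
Automorphisms preserve $D$, $\ell$ and the algebra $\mathcal I$.

Given one-parameter groups $\varphi^1,\dots,\varphi^p$ of automorphisms, write
$$\Phi_\varepsilon=\varphi^1_{\varepsilon_1}\circ\dots\circ\varphi^p_{\varepsilon_p},\qquad\varepsilon\in\mathbb R^p.$$
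Each partial derivative is the velocity of a conjugate of some $\varphi^i$, so
$$\partial_{\varepsilon_i}\Phi_\varepsilon(y)\in D_{\Phi_\varepsilon(y)}.\tag{4.1}$$

Suppose the velocities of the $\varphi^i$ at $x$ form a basis of $D_x$. Then $\varepsilon\mapsto\Phi_\varepsilon(x)$ embeds a small ball as a submanifold $L$, which we call a *plaque* through $x$. The dimension of $D$ is constant on $L$, so (4.1) gives $TL=D|_L$. This is the construction used in the orbit theorem of Stefan and Sussmann [Su].

**Lemma 6.** *Suppose $h$ takes values in $D$, and let $c$ be an $h$-horizontal curve. Near any time $\tau_0$ in its domain, $c(\tau)=\Phi_{\varepsilon(\tau)}(c(\tau_0))$ for some $\Phi$ as above and some continuous $\varepsilon$ with $\varepsilon(\tau_0)=0$. In particular, $\ell$ is constant along $c$.*

*Proof.* Near $\tau_0$, extend the velocity of $\pi\circ c$ to a time-dependent vector field $w_\tau$ on $N$. Then $c$ is an integral curve of $h(w_\tau)$. This field is tangent to a plaque through $c(\tau_0)$. By uniqueness of integral curves, $c$ stays in that plaque for nearby times. ∎

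**Lemma 7.** *Assume $G$ satisfies (S). Then $\ell(x)$ is the largest rank of a matrix $\big((V_iu_j)(x)\big)$, where $u_j\in\mathcal I$ and the $V_i$ are the vector fields on $M$ of one-parameter groups of automorphisms. Consequently $\ell$ descends to a lower semicontinuous function on $X$.*

*Proof.* Let $K_y=\{v\in D_y:du(v)=0\text{ for all }u\in\mathcal I\}$. It contains $T_yO_y$. The largest rank in question is $p=\dim D_x-\dim K_x$. So we must show $\dim K_x\le\dim O_x$.

Choose $u=(u_1,\dots,u_p)\in\mathcal I^p$ with $du:D_x\to\mathbb R^p$ onto. Choose a plaque $L$ through $x$ on which $u$ is a submersion. Automorphisms preserve the spaces $K_y$, so their dimension is constant on $L$. Hence $\ker d_y(u|_L)=K_y$ for all $y\in L$.

It follows that every invariant function is constant on the component through $x$ of the level set of $u|_L$. By (S), this component lies in $O_x$. It is a submanifold of dimension $\dim K_x$, and $O_x$ is a second countable immersed submanifold. Thus $\dim K_x\le\dim O_x$.

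The last assertion follows because each function $V_iu_j$ belongs to $\mathcal I$. ∎

Under (S), the sets $X_p=\{\ell=p\}$ thus form a finite partition of $X$ into locally closed sets. The next lemma takes the place of invariant linearization.

**Lemma 8.** *Assume $G$ satisfies (S). Every $x\in M$ has a saturated open neighborhood $W$ with a height function $f$ such that, for all $y\in W$ with $\ell(y)=\ell(x)$,*
$$d_yf\,\rho=0\quad\Longrightarrow\quad d_yf|_{D_y}=0.$$

*Proof.* Let $p=\ell(x)$. By Lemma 7, we can choose $\varphi^1,\dots,\varphi^p$ and $u\in\mathcal I^p$ such that
$$\Psi(\varepsilon,y)=u(\Phi_\varepsilon(y))$$
vanishes at $(0,x)$ and has $\partial_\varepsilon\Psi(0,x)$ invertible.

The implicit function theorem gives a bounded open ball $\Delta\ni0$ and an open set $\Omega\ni x$ with the following property. For each $y\in\Omega$, the map $\Psi(\cdot,y)$ has exactly one zero $\varepsilon(y)$ in $\Delta$, and $\partial_\varepsilon\Psi$ is invertible there.

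The map $\Psi(\cdot,y)$ depends only on the orbit of $y$. So the same property holds on the saturation $W$ of $\Omega$, and $\varepsilon:W\to\Delta$ is smooth and invariant. Choose a smooth proper $f_0:M\to[0,\infty)$, and define
$$R(y)=\Phi_{\varepsilon(y)}(y),\qquad f=f_0\circ R.$$
(For $p=0$ this means $R=\mathrm{id}$.)

The set $\{f\le r\}$ is contained in the compact set
$$\{\Phi_\varepsilon^{-1}(z):\varepsilon\in\overline\Delta,\ f_0(z)\le r\}.$$
For compact $C\subset q(W)$, the set $q^{-1}(C)$ is closed in $M$. So $f$ is a height function.

Now let $y\in W$ have $\ell(y)=p$, and put $z=R(y)$. Then $\ell(z)=p$. By (4.1) and the invertibility of $\partial_\varepsilon\Psi$, the map $du:D_z\to\mathbb R^p$ is onto. Its kernel contains $T_zO_z$, which has codimension $p$ in $D_z$. So the kernel equals $T_zO_z$.

For $v\in D_y$ we have
$$dR(v)=d\Phi_{\varepsilon(y)}(v)+\sum_i d\varepsilon_i(v)\,\partial_{\varepsilon_i}\Phi_\varepsilon(y)\big|_{\varepsilon=\varepsilon(y)}\ \in D_z.$$
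Since $u\circ R=0$, this gives $dR(D_y)\subset T_zO_z$. On the other hand, $R$ agrees on $O_y$ with the single automorphism $\Phi_{\varepsilon(y)}$, so $dR(T_yO_y)=T_zO_z$. Therefore
$$dR(D_y)=dR(T_yO_y).$$
Thus $df=df_0\circ dR$ vanishes on $D_y$ whenever it vanishes on $T_yO_y$. ∎

### 4.2. From objects to arrows

Completeness of $h$ is known to imply completeness of $H$ for source-connected groupoids [LM]. For multiplicative vector fields on proper groupoids, see [CMS, Lemma 4.4]. We need a version with neither hypothesis.

**Lemma 9.** *Let $H$ be a multiplicative connection on any family. If its base $h$ is complete and takes values in $D$, then $H$ is complete.*

*Proof.* After rescaling time, it suffices to extend to $\tau=1$ a horizontal lift $g:[0,1)\to G$ of a smooth path $\gamma:[0,1]\to N$.

The curve $x(\tau)=s(g(\tau))$ extends horizontally to $[0,1]$. By Lemma 6, $x(\tau)=\Phi_{\varepsilon(\tau)}(x(1))$ for $\tau$ near $1$, with $\varepsilon(1)=0$. For such $\tau<1$, the arrows $\Phi_{\varepsilon(\tau)}^{-1}(g(\tau))$ all lie in one component $K$ of $s^{-1}(x(1))$.

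Choose a horizontal lift $e(\tau)$ of $\gamma$ on a short interval $[\tau_0,1]$, with $e(1)\in K$. By uniqueness, $s(e(\tau))=x(\tau)$. By continuity, $\Phi^{-1}_{\varepsilon(\tau)}(e(\tau))\in K$. So $g(\tau_0)$ and $e(\tau_0)$ lie in the same component of their source fiber. Hence $k=g(\tau_0)e(\tau_0)^{-1}$ lies in the component of the unit in its own source fiber.

Let $\Sigma$ be the set of arrows over $\gamma(\tau_0)$ whose horizontal lifts exist on $[\tau_0,1]$. It is an open subgroupoid of the fiber over $\gamma(\tau_0)$, and it contains all units because $h$ is complete. Its cosets partition each source fiber into open sets. So $\Sigma$ contains the component of the unit in each source fiber, and $k\in\Sigma$.

Let $k(\tau)$ be the horizontal lift through $k$. Then $k(\tau)e(\tau)$ is a horizontal lift on $[\tau_0,1]$ that starts at $g(\tau_0)$. It extends $g$. ∎

### 4.3. Construction of the connection

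Assume that the family is locally trivial and that its fibers satisfy (S). Then $G$ satisfies (S). Indeed, functions on $N$ separate orbits in different fibers. An invariant function on one fiber extends to an element of $\mathcal I$ by means of a local trivialization and a bump function on $N$.

**Step 1: patching over the orbit space.** Choose countably many trivializations $G|_{\pi^{-1}(U_j)}\cong U_j\times F_j$, and compact sets $K_j\subset U_j$ whose interiors cover $N$. Let $H_j$ be the product connection over $U_j$, with base $h_j$.

The $H_j$-lift of a vector field with compact support in $U_j$, extended by zero, generates a one-parameter group of automorphisms of $G$. So $h_j$ takes values in $D$.

Let $\bar\pi:X\to N$ be the map induced by $\pi$. Lemma 1 gives a smooth invariant function on the objects of $F_j$ that is nonnegative and proper on the orbit space of $F_j$. Let $b_j$ be its pullback to $\pi^{-1}(U_j)$. Then $db_j\,h_j=0$, and $b_j$ is proper on $Z_j=\bar\pi^{-1}(K_j)\subset X$.

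Apply Lemma 2 in $X$ to $(Z_j,b_j)$. Call the resulting walls
$$Q_m=Z_{j(m)}\cap b_{j(m)}^{-1}[r_m,r_m+1].$$
The open sets
$$\bar\pi^{-1}(U_j)\setminus\bigcup_{m:\,j(m)\ne j}Q_m$$
cover $X$, since the walls are disjoint. Take a subordinate invariant partition of unity $(\chi_j)$, and put $H=\sum_j\chi_jH_j$. This connection is multiplicative, its base $h$ takes values in $D$, and $h=h_{j(m)}$ over $Q_m$.

**Step 2: correction along the orbits.** Apply Lemma 3 to the partition $X_p=\{\ell=p\}$ and the height functions of Lemma 8. We obtain $(T,\xi)$. By Lemma 3(a) and Lemma 8, $\xi h=0$ at every point of $T$ where $\xi\rho=0$.

Fix a Riemannian metric on $N$. Lemma 4, with $E=\pi^*TN$, gives $\alpha$ such that $h'=h+\rho\alpha$ satisfies
$$|\xi h'|<1\quad\text{on }T.\tag{4.2}$$
The connection $H'=H+\delta\alpha$ is multiplicative, and its base $h'$ takes values in $D$.

**Step 3: completeness.** By Lemma 9, it suffices to prove that $h'$ is complete. Let $c:[0,1)\to M$ be an $h'$-horizontal lift of a smooth path $\gamma:[0,1]\to N$. We must show that $c$ has relatively compact image, since it then extends to $\tau=1$. By Lemma 6, $q\circ c$ lies in a single $X_p$.

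*The curve $q\circ c$ has a cluster point as $\tau\to1$.* For $\tau$ near $1$, the path $\gamma$ stays in some $K_j$. Since $db_j\,\rho=0$, we have $db_j\,h'=0$ over every $Q_m$ with $j(m)=j$. So $b_j\circ c$ cannot cross any of the corresponding intervals $[r_m,r_m+1]$, and it is bounded near $\tau=1$. Properness of $b_j$ on $Z_j$ gives a cluster point $q(x)$. Necessarily $\pi(x)=\gamma(1)$.

*The curve $q\circ c$ converges to a point of $X_p$.* By local existence for ordinary differential equations, there are a neighborhood $\Omega$ of $x$ and a time $\tau_0<1$ such that every horizontal lift of $\gamma$ starting in $\Omega$ at a time in $[\tau_0,1)$ exists up to time $1$. Since $q$ is open, there is a time $\tau_1\in[\tau_0,1)$ such that the orbit of $c(\tau_1)$ meets $\Omega$. Let $\tilde c:[\tau_1,1]\to M$ be the horizontal lift starting at such an intersection point.

Consider the set of times in $[\tau_1,1)$ at which $q\circ c=q\circ\tilde c$. It contains $\tau_1$, and it is closed because $X$ is Hausdorff. It is also open: an arrow from $c(\tau)$ to $\tilde c(\tau)$ has a local $H'$-horizontal lift, whose source and target are $c$ and $\tilde c$. So the set is all of $[\tau_1,1)$, and $q\circ c$ converges to $q(\tilde c(1))$. By Lemma 6 applied to $\tilde c$, this point lies in $X_p$.

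Finally, (4.2) allows us to apply Lemma 3(b) with $\beta=|\dot\gamma|$. Hence $c$ has relatively compact image. This proves Theorem B. ∎

## References

[Cr] M. Crainic, *Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes*, Comment. Math. Helv. 78 (2003).

[CMS] M. Crainic, J. N. Mestre, I. Struchiner, *Deformations of Lie groupoids*, Int. Math. Res. Not. (2020). arXiv:1510.02530.

[CS] M. Crainic, I. Struchiner, *On the linearization theorem for proper Lie groupoids*, Ann. Sci. Éc. Norm. Supér. 46 (2013). arXiv:1103.5245.

[dH] M. del Hoyo, *Complete connections on fiber bundles*, Indag. Math. 27 (2016). arXiv:1512.03847.

[dHdM] M. del Hoyo, M. de Melo, *On invariant linearization of Lie groupoids*, Lett. Math. Phys. 111 (2021). arXiv:2105.09760.

[dHF] M. del Hoyo, R. L. Fernandes, *Riemannian metrics on Lie groupoids*, J. Reine Angew. Math. 735 (2018). arXiv:1404.5989.

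[GW] R. E. Greene, H. Wu, *$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions*, Ann. Sci. Éc. Norm. Supér. 12 (1979).

[LM] M. Lau, I. Mărcuț, *Multiplicative Ehresmann connections for Lie groupoid fibrations* (2026). arXiv:2604.22394.

[Mac] K. Mackenzie, *General Theory of Lie Groupoids and Lie Algebroids*, Cambridge University Press, 2005.

[Su] H. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. 180 (1973).
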